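\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsthm,mathtools,graphicx}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Giso}{G_{\mathrm{iso}}}
\newcommand{\Glh}{G_{\mathrm{lh}}}
\newcommand{\Gh}{G_{\mathrm{h}}}

\title{Non-Simple Pseudo-Legendrian and Legendrian Links in Arbitrary Closed 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a closed oriented 3-manifold with a nowhere-zero vector field $V$ contains non-simple classes of links transverse to $V$ if and only if the Euler class of $V^\perp$ is nonzero on some map of a torus. Under this condition we construct infinite families of links, isotopic as framed links and homotopic as $V$-transverse multi-curves, in which one can prescribe (1) exactly which sublinks are isotopic and (2) whether the links are link-homotopic. The only exception is that knots in the 3-torus are always simple. If the Euler class vanishes on spheres, one can also prescribe which sublinks are link-homotopic. We obtain corresponding results for loose Legendrian links. This extends a theorem of Cahn, Chatterjee and Chernov on two-component links in circle bundles.
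\end{abstract}

\maketitle

\section{Introduction}

Two Legendrian links can have the same classical invariants, and even isotopic components, without being Legendrian isotopic. In tight contact manifolds this was discovered by Jordan and Traynor \cite{JT}. Stabilized examples were found by Chatterjee, Etnyre, Min and Rodewald \cite{CEMR}, building on \cite{DET}. Cahn, Chatterjee and Chernov \cite{CCC} then showed that the same thing happens, for homotopy-theoretic reasons, for loose links in certain overtwisted circle bundles. In this paper we determine the closed 3-manifolds in which this last kind of non-simplicity occurs, and the forms it can take.

Let $M$ be a closed, connected, oriented 3-manifold with a nowhere-zero vector field $V$. An immersed multi-curve is {\it $V$-transverse} if it is nowhere tangent to $V$, and it is then framed by $V$. Legendrian links are transverse to any co-orienting field of the contact structure, which is why $V$-transverse links are also called {\it pseudo-Legendrian} \cite{BP}. Following \cite{CC,CCC}, the {\it generalized classical invariants} of a $V$-transverse link are its framed isotopy class and its homotopy class as a $V$-transverse multi-curve. A framed isotopy class is {\it simple} if these invariants determine its $V$-transverse representatives up to $V$-transverse isotopy.

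Two relations lie between homotopy and isotopy. In a {\it link-homotopy} distinct components stay disjoint, and in a {\it component-wise isotopy} each component stays embedded. So a pair of non-isotopic $V$-transverse links with the same generalized classical invariants is of one of four types. In the $V$-transverse category, the links are
\begin{itemize}
\item[(A)] component-wise isotopic but not link-homotopic,
\item[(B)] link-homotopic but not component-wise isotopic,
\item[(C)] both link-homotopic and component-wise isotopic, or
\item[(D)] neither.
\end{itemize}

The main theorem of \cite{CCC}, Theorem 2 there, produces two-component pairs of types (A) and (B) when $M$ is a circle bundle over an oriented surface of genus at least 2 and $V$ belongs to a particular family of fields. That paper also realizes (A), (B) and (D) in one smooth isotopy class. It does not establish a pair of type (C). In the other direction, let $e$ be the Euler class of $V^\perp$. All classes are known to be simple if $e$ is torsion, if $M$ is irreducible and atoroidal, or if $V$ co-orients a tight contact structure; see \cite{CC} and \cite[Theorem 4]{CCC}. We close the gap between these two results.

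We say that $e$ is {\it nonzero on a torus} if it evaluates nontrivially on some continuous map $S^1\times S^1\to M$. This holds in particular if $e$ is nonzero on a sphere. Write $[n]=\{1,\dots,n\}$, and for $S\subset[n]$ let $L_S$ be the corresponding sublink of an ordered $n$-component link $L$. For $V$-transverse links $L,L'$ with the same generalized classical invariants, put
\begin{align*}
\I(L,L')&=\{S\subset[n] : L_S \text{ and } L'_S \text{ are $V$-transversely isotopic}\},\\
\HH(L,L')&=\{S\subset[n] : L_S \text{ and } L'_S \text{ are $V$-transversely link-homotopic}\}.
\end{align*}
Each of these is a {\it complex} on $[n]$, that is, a family of subsets which contains $\emptyset$ and is closed under taking subsets. Moreover $\I(L,L')\subset\HH(L,L')$, and $\HH(L,L')$ contains all singletons.

Our main results are the following. They are proved in Section~\ref{examples.sec}.

\begin{thm}\label{main.thm}
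Let $V$ be any nowhere-zero vector field on any closed, connected, oriented 3-manifold $M$.
\begin{enumerate}
\item If $e$ vanishes on all tori, every framed isotopy class of links is simple. If $M=T^3$, links with the same generalized classical invariants are component-wise isotopic.
\item Suppose $e$ is nonzero on a torus. Let $n\geq2$, and let $\I$ be any complex on $[n]$ with $[n]\notin\I$. If $M=T^3$, assume that $\I$ contains all singletons. Then there is an infinite family of $n$-component $V$-transverse links with the same generalized classical invariants, such that $\I(L,L')=\I$ for any two distinct members $L,L'$. The family can be chosen so that all its members are $V$-transversely link-homotopic, and it can be chosen so that no two of them are.
\end{enumerate}
\end{thm}

Part (1), whose first assertion is implicit in \cite{CC}, shows that the hypotheses of Part (2) are necessary. Taking $n=2$, we see that types (A) and (C) occur exactly when $e$ is nonzero on a torus, and that types (B) and (D) occur exactly when in addition $M\neq T^3$. Taking $\I$ to consist of all proper subsets gives examples of Brunnian type: the links are distinct, but become isotopic when any one component is removed.

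In irreducible manifolds, among others, both complexes can be prescribed at once.

\begin{thm}\label{pairs.thm}
Suppose $e$ is nonzero on a torus and vanishes on all spheres. Let $\I$ be as in Theorem~\ref{main.thm}(2), and let $\HH\supset\I$ be any complex on $[n]$ that contains all singletons. Then the family in Theorem~\ref{main.thm}(2) can be chosen so that $\HH(L,L')=\HH$ for any two distinct members.
\end{thm}

The different types can also be made to share a link type.

\begin{thm}\label{single.thm}
Suppose $e$ is nonzero on a torus and $M\neq T^3$. Then some framed isotopy class of two-component links contains pairs of types (A), (B) and (D), and some framed isotopy class of three-component links contains pairs of all four types.
\end{thm}

Proposition~\ref{s1s2.prop} shows that in $S^1\times S^2$ the conclusion of Theorem~\ref{pairs.thm} fails, and that two components do not suffice for all four types. We do not determine exactly which complexes $\HH$ occur when $e$ is nonzero on a sphere.

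For Legendrian links we obtain the following.

\begin{cor}\label{leg.cor}
Let $\xi$ be a co-oriented contact structure on $M$ whose Euler class is nonzero on a torus. Then $\xi$ is overtwisted, and Theorems~\ref{main.thm}(2), \ref{pairs.thm} and \ref{single.thm} hold for Legendrian links and the Legendrian equivalence relations, with families of any prescribed finite size in place of infinite ones. The links can be chosen in the complement of any given overtwisted disk.

Conversely, Theorem~\ref{main.thm}(1) holds for Legendrian links that miss a common overtwisted disk, in any co-oriented contact structure on $M$.
\end{cor}

As in \cite{CC,CCC}, the problem reduces to evaluating $e$ on the tori swept out by loops of links. The computation in \cite{CCC} rests on an explicit list of loops of curves in a circle bundle, and on an invariant that counts double points. We replace these by Milnor's link-homotopy argument \cite{Mi}, applied in $M$ and in its covers, and by the rigidity of hyperbolic knots. The idea of realizing an arbitrary complex by superimposing Brunnian links comes from work of Debrunner \cite{De} and Kanenobu \cite{Ka} on splittings of classical links.

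\section{Background on $V$-transverse links}\label{background.sec}

Links are smooth, ordered and parametrized. We write $\pi=\pi_1(M)$ and use integer coefficients. Since $M$ is parallelizable, $e$ is an even class, so we have a homomorphism
$$\epsilon=\tfrac12 e\colon H_2(M)\to\Z.$$

\subsection{Kinks and stabilization}
In a chart where $V=\partial/\partial z$, a curve is $V$-transverse when its projection to the $xy$-plane is immersed. For a $V$-transverse knot $K$ and $i\in\Z$, let $K^i$ be obtained by adding $|i|$ pairs of kinks in such a chart. The two kinks of a pair have opposite writhe, and each changes the rotation number of the projection by the sign of $i$. For a link $L=K_1\sqcup\dots\sqcup K_n$ and $x\in\Z^n$, put $L^x=K_1^{x_1}\sqcup\dots\sqcup K_n^{x_n}$.

\begin{prop}[{\cite[Sections 1 and 3]{CC}}]\label{kinks.prop} Let $K,K'$ be $V$-transverse knots.
\begin{enumerate}
\item The kinks of $K^i$ can be removed by a framed isotopy in the chart, and $(K^i)^j$ is $V$-transversely isotopic to $K^{i+j}$.
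\item A framed isotopy (resp.\ framed homotopy of immersions) from $K$ to $K'$ can be $C^0$-approximated by a $V$-transverse isotopy (resp.\ homotopy) from $K$ to $(K')^i$, for some $i$.
\item Suppose $V$ co-orients a contact structure and $K$ is Legendrian. Let $K_{i,j}$ be obtained from $K$ by $i$ positive and $j$ negative stabilizations. Then $K_{i,0}$ is $V$-transversely isotopic to $(K_{0,i})^i$.
\end{enumerate}
\end{prop}

These constructions take place arbitrarily close to the given knots and homotopies, so they apply to links one component at a time.

\subsection{Spheres, tori and hyperbolic knots}

\begin{lem}\label{dichotomy.lem}
If $e$ is nonzero on a torus, then one of the following holds.
\begin{itemize}
\item[(S)] There is an embedded oriented sphere $\Sigma\subset M$ with $\epsilon(\Sigma)>0$.
\item[(T)] $\epsilon$ vanishes on $\pi_2(M)$, and there is an embedded, oriented, $\pi_1$-injective torus $T\subset M$ with $\epsilon(T)>0$.
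\end{itemize}
\end{lem}

\begin{proof}
By the prime decomposition and the sphere theorem, the image of $\pi_2(M)$ in $H_2(M)$ is generated by embedded spheres. So if (S) fails, $\epsilon$ vanishes on $\pi_2(M)$. The Thurston norm equals the norm defined by singular surfaces \cite[Corollary 6.18]{Ga}. Hence the class of a singular torus is represented by a union of embedded spheres and tori, and $\epsilon$ is nonzero on some embedded torus. This torus is $\pi_1$-injective, since otherwise it would compress to a homologous sphere.
\end{proof}

A knot is {\it hyperbolic} if its complement has a complete hyperbolic metric of finite volume. The next result combines a theorem of Myers with Thurston's hyperbolization theorem.

\begin{thm}[{\cite[Theorem 1.1]{My}}]\label{myers.thm}
Every knot in $M$ is homotopic to a hyperbolic knot.
\end{thm}

For the other standard facts about 3-manifolds used below, such as the JSJ decomposition and Mostow--Prasad rigidity, see \cite{AFW}.

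\section{Loops in Spaces of Links}\label{loops.sec}

\subsection{Swept classes and the classification of $V$-transverse links}
Let $h$ be a self-homotopy of a smooth link $L=K_1\sqcup\dots\sqcup K_n$. The component $K_i$ sweeps out a singular torus, whose class we denote by $\tau_i\in H_2(M)$. Put $\epsilon(h)=(\epsilon(\tau_1),\dots,\epsilon(\tau_n))$. We call a self-isotopy {\it framed} if it carries a framing of $L$ back to itself.

\begin{lem}\label{intersection.lem}
If $h$ is a link-homotopy, then $\tau_i\cdot K_j+\tau_j\cdot K_i=0$ for $i\neq j$. If $h$ is an isotopy, it is framed if and only if $\tau_i\cdot K_i=0$ for all $i$.
\end{lem}

\begin{proof}
The trace of $K_i$ in $M\times S^1$ has class $[K_i\times S^1]+\tau_i$. So the traces of $K_i$ and $K_j$ have intersection number $\pm(\tau_i\cdot K_j+\tau_j\cdot K_i)$. For a link-homotopy, distinct traces are disjoint. For an isotopy, each trace is embedded, and its normal Euler number $\pm2\,\tau_i\cdot K_i$ is the number of twists added to a framing.
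\end{proof}

\begin{defn}
The subgroups $\Giso(L)\subset\Glh(L)\subset\Gh(L)$ of $\Z^n$ consist of the vectors $\epsilon(h)$, where $h$ ranges over the framed self-isotopies, the self-link-homotopies, and all self-homotopies of $L$, respectively.
\end{defn}

These groups depend only on the smooth isotopy class, link-homotopy class and homotopy class of $L$, respectively. If $x$ lies in one of them, its restriction $x_S$ lies in the corresponding group of $L_S$. Also $\Gh(L)=\bigoplus_i\Gh(K_i)$. Finally, $\Gh(K_i)$ contains $\epsilon(\pi_2(M))$, because an arc of $K_i$ can be pulled over any singular sphere.

The following is the version for links of the classification of $V$-transverse knots in \cite[Section 4]{CC}, and has the same proof.

\begin{prop}\label{classification.prop}
Let $L$ be a $V$-transverse link. Every $V$-transverse link that is framed isotopic to $L$ is $V$-transversely isotopic to some $L^x$. The links $L^x$ and $L^y$ are $V$-transversely isotopic, link-homotopic, or homotopic if and only if $x-y$ lies in $\Giso(L)$, $\Glh(L)$, or $\Gh(L)$, respectively.
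\end{prop}

\begin{proof}
The first statement follows from Proposition~\ref{kinks.prop}(2). For the second, Proposition~\ref{kinks.prop}(1) lets us assume $y=0$.

Given a $V$-transverse homotopy from $L$ to $L^x$, close it up to a loop $h$ by removing the kinks. Projecting the velocity of the $i$-th component to $V^\perp$ gives a section of the pullback of $V^\perp$ to the $i$-th torus. Its zeros occur only while the kinks are being removed, and they are counted by the change $2x_i$ in the rotation number. Thus $\epsilon(h)=\pm x$, with a sign that depends only on conventions. If the given homotopy is an isotopy or a link-homotopy, then $h$ is a framed isotopy or a link-homotopy. This proves necessity.

Conversely, let $h$ be a loop of the relevant kind with $\epsilon(h)=\pm x$, the sign being the one above. If $h$ is not required to be an isotopy, perturb it to a homotopy of immersions. It adds an even number of twists to the framing of each component, because it preserves the class in $\pi_1(SO(3))$ that a framed curve defines relative to a parallelization of $M$. A crossing change at a small kink adds two twists of either sign and sweeps out nothing. So we may assume in all cases that $h$ is framed. By Proposition~\ref{kinks.prop}(2), $h$ is $C^0$-close to a $V$-transverse homotopy of the same kind from $L$ to some $L^z$. When closed up, this homotopy sweeps out the same classes as $h$. Hence $z=x$ by the previous paragraph.
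\end{proof}

Every smooth link can be perturbed to be $V$-transverse, so it remains to construct smooth links with suitable groups. Let $\delta_i$ be the $i$-th standard basis vector of $\Z^n$.

\begin{lem}\label{extension.lem}
A generic link-homotopy of a sublink extends to a link-homotopy of $L$ in which the remaining components move by an ambient isotopy. If $L\setminus K_i$ is link-homotopic into a ball, then $\epsilon(\sigma)\delta_i\in\Glh(L)$ for every $\sigma\in\pi_2(M)$.
\end{lem}

\begin{proof}
A generic link-homotopy is a sequence of isotopies and crossing changes. Extend the isotopies to ambient ones, and make each crossing change in a small ball that misses the remaining components. For the second statement we may therefore assume that $L\setminus K_i$ lies in a ball. Represent $\sigma$ in the complement of that ball, and pull an arc of $K_i$ over it.
\end{proof}

\subsection{Links with $\Giso=0$}
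Suppose $\epsilon$ vanishes on $\pi_2(M)$. Then its value on a map of a torus depends only on the commuting elements $a,c\in\pi$ represented by the two circle factors. We denote this value by $\epsilon(a\wedge c)$. It is additive in each variable, and $\epsilon(a\wedge a)=0$. In particular, let $h$ be a self-homotopy of a knot in the class $a$, during which the basepoint traces the loop $c$. Then $\epsilon(h)=\epsilon(a\wedge c)$.

\begin{lem}\label{hyperbolic.lem}
Suppose $\epsilon$ vanishes on $\pi_2(M)$. Let $K$ be a hyperbolic knot representing $a\in\pi$, and assume $\epsilon(a\wedge z)=0$ for every $z$ in the center of $\pi$. Then $\Giso(K)=0$.
\end{lem}

\begin{proof}
A framed self-isotopy of $K$ extends to an ambient isotopy whose final map $\phi$ is the identity on a tubular neighborhood $N$ of $K$. Let $Q$ be the exterior of $N$. Take the basepoint on $\partial N$, and let $c\in\pi$ be its trace. Then $\phi$ acts on $\pi$ as conjugation by $c^{\pm1}$.

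By Mostow--Prasad rigidity, $\mathrm{Out}(\pi_1(Q))$ is finite. So for some $s>0$ the map $\phi^s$ acts on $\pi_1(Q)$ as conjugation by an element $g$. This element centralizes the peripheral subgroup $\pi_1(\partial N)$, and therefore belongs to it. Thus the image of $g$ in $\pi$ is a power of $a$. Since $\pi_1(Q)\to\pi$ is onto, $c^s=za^p$ with $z$ central and $p\in\Z$. Hence $s\,\epsilon(a\wedge c)=\epsilon(a\wedge z)=0$.
\end{proof}

The next lemma makes no assumption on $\pi_2(M)$.

\begin{lem}\label{satellite.lem}
Let $U$ be a tubular neighborhood of a hyperbolic knot in $M$. Let $J\subset\operatorname{int}U$ be a nonempty link such that $U\setminus J$ is irreducible and each component of $J$ is null-homologous in $U$. Then $\Giso(J)=0$.
\end{lem}

\begin{proof}
The torus $\partial U$ cuts the exterior $Q$ of $J$ into the hyperbolic manifold $Q_0=M\setminus\operatorname{int}U$ and the exterior $Q_1$ of $J$ in $U$. Since $Q_1$ is irreducible and its boundary consists of at least two tori, its boundary is incompressible. It is not a thickened torus, because $J$ is not a core of $U$. Hence $Q$ is irreducible and $Q_0$ is one of its JSJ pieces.

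Extend a framed self-isotopy of $J$ to an ambient isotopy whose final map $\phi$ is the identity near $J$. Up to isotopy, $\phi$ permutes the finitely many JSJ pieces of $Q$. So some power $\phi^s$ with $s>0$ is isotopic, fixing $J$, to a map $\psi$ with $\psi(U)=U$. Let $C$ be a 2-chain in $U$ bounded by the $i$-th component of $J$. The track of $C$ under the isotopy from the identity to $\psi$ shows that $s\tau_i=\pm[\psi(C)-C]$. This cycle lies in $U$, and $H_2(U)=0$. Hence $\epsilon(\tau_i)=0$.
\end{proof}

\section{An Obstruction of Milnor Type}\label{obstruction.sec}

\subsection{Inserting Brunnian braids}
Let $r\geq2$, and fix points $p_1,\dots,p_r$ in the interior of $D^2$. Let $\mu_1,\dots,\mu_{r-1}$ be the standard free generators of $\pi_1(D^2\setminus\{p_1,\dots,p_{r-1}\},p_r)$, and put
$$\omega_r=[\mu_1,[\mu_2,\dots,[\mu_{r-2},\mu_{r-1}]\dots]],\qquad \omega_2=\mu_1.$$

\begin{defn}
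A {\it site} for a link is an embedded ball $D=D^2\times[0,1]$ that meets the link exactly in the {\it strands} $p_j\times[0,1]$, $j=1,\dots,r$. The {\it insertion} in $D$ keeps the first $r-1$ strands, and replaces the last one by the graph of a loop representing $\omega_r$.
\end{defn}

Moves of this kind are familiar from the theory of finite-type invariants \cite{St,Ha}. A regular neighborhood of a tree that meets the link only in its $r$ leaves is a site. By general position, we can therefore choose finitely many disjoint sites whose strands are reached along prescribed homotopy classes of paths.

The word $\omega_r$ becomes trivial when any one $\mu_j$ is set equal to $1$. This gives the following two properties.
\begin{itemize}
\item[(B1)] If any strand of the site is deleted, the insertion can be undone by an isotopy in $D$ that moves only the last strand.
\item[(B2)] If the first and last strands belong to the same component, the insertion can be undone by a link-homotopy in $D$ that moves only the last strand.
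\end{itemize}

\subsection{Unipotent representations}
Let $\Gamma_r$ be the group of upper triangular integer $r\times r$ matrices with ones on the diagonal, and let $E_{pq}$ be the matrix units. For $1\leq j\leq r-1$, put $Y_j=1+E_{j,j+1}$, and let $u_j\colon\Gamma_r\to\Z$ be the homomorphism given by the $(j,j+1)$ entry. The element $Y_j$ lies in the abelian normal subgroup
$$A_j=\Big\{1+\sum_{p\leq j<q}n_{pq}E_{pq} : n_{pq}\in\Z\Big\}.$$

The group $\Gamma_r$ is nilpotent of class $r-1$. So $\omega_r(g_1,\dots,g_{r-1})$ is multilinear in the superdiagonals of the $g_j$, and is computed by the iterated bracket of these superdiagonals. If $g_j$ is conjugate to $Y_j^{\pm1}$ for $j\leq r-2$, we obtain
\begin{equation}\label{commutator.eq}
\omega_r(g_1,\dots,g_{r-1})=1\pm u_{r-1}(g_{r-1})E_{1r}.
\end{equation}

\begin{defn}
Let $J=J_1\sqcup\dots\sqcup J_{r-1}$ be a link in a connected oriented 3-manifold $W$, which may be open. A homomorphism $\rho\colon\pi_1(W\setminus J)\to\Gamma_r$ is {\it admissible} if it sends the meridians of each $J_j$ to conjugates of $Y_j^{\pm1}$.
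\end{defn}

Suppose the $J_j$ bound disjoint oriented surfaces $F_j$ that are closed subsets of $W$, not necessarily compact. Recording $Y_j^{\pm1}$ each time a loop crosses $F_j$ defines an admissible homomorphism. It is trivial on every loop that misses the surfaces.

The next lemma is a form of Milnor's theorem that the link group is a link-homotopy invariant \cite{Mi}.

\begin{lem}\label{transport.lem}
Let $J^t$, $t\in[0,1]$, be a generic link-homotopy in $W$, and let $X$ be the complement of its trace in $W\times[0,1]$. Every admissible homomorphism for $J^0$ extends to $\pi_1(X)$, and the extension restricts to an admissible homomorphism for $J^1$.
\end{lem}

\begin{proof}
Away from the times of crossing changes, $X$ is a product. Near a transverse double point in a 4-manifold, the complement of the two sheets is homotopy equivalent to a torus, and the complement of the two earlier arcs is its 1-skeleton. So at a self-crossing of $J_j$, the space $X$ changes up to homotopy by attaching a 2-cell along the commutator of two meridians of $J_j$. Both meridians map into the abelian group $A_j$, so the homomorphism extends over the cell. It remains admissible because meridians of $J_j^t$ at different times are freely homotopic in $X$. Now induct on the number of crossing changes.
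\end{proof}

\begin{lem}\label{nonsplit.lem}
Let $\ell$ be obtained from an $r$-component unlink in $S^3$ or $\R^3$ by one insertion, with one strand on each component. Then $\ell$ is not split.
\end{lem}

\begin{proof}
By (B1), every proper sublink of $\ell$ is an unlink. So if $\ell$ were split it would be an unlink, and its last component would be null-homotopic in the complement of the others. But the spanning disks of the original unlink define an admissible homomorphism for the first $r-1$ components. By \eqref{commutator.eq} it sends the last component to $1\pm E_{1r}\neq1$.
\end{proof}

\section{Examples}\label{examples.sec}

We give one construction for each case of Lemma~\ref{dichotomy.lem}, and then prove the theorems. The {\it support} of an insertion in a link $K_1\sqcup\dots\sqcup K_n$ is the set of indices $i$ such that $K_i$ meets the site. Different insertions always have disjoint sites and different supports.

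\begin{ex}\label{torus.ex}{\bf Links near an incompressible torus}

Assume (T), and put $k=\epsilon(T)>0$. We first choose a primitive element $a\in\pi_1(T)\subset\pi$.

If $M=T^3$, any primitive element will do. Otherwise the center of $\pi$ is cyclic. Indeed, if the center is nontrivial then $\pi$ is not a free product, so $M$ is Haken, and hence Seifert fibered \cite{Wa}. If the base is hyperbolic or $M$ is a Nil manifold, the center lies in the fiber subgroup. If $M$ is flat, the center is free abelian of rank $b_1(M)\leq1$; see \cite{Sc}. Let $z$ generate the center. The kernel of the homomorphism $\pi_1(T)\to\Z$, $g\mapsto\epsilon(g\wedge z)$, contains a primitive element, and we take this to be $a$.

Complete $a$ to a basis $a,b$ of $\pi_1(T)$ with $\epsilon(a\wedge b)=k$. Let $P=T\times[0,n+1]$ be a product neighborhood of $T$. Let $L^0$ be the link whose $i$-th component is a fixed curve of class $a$ placed in the level $T\times\{i\}$.

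Let $\hat M$ be the cover of $M$ with group $\langle a\rangle$. The centralizer $C(a)$ acts on $\hat M$ by deck transformations. The preimage of $P$ has a component $\hat P=S^1\times\R\times[0,n+1]$, on which $b$ acts by the unit translation of $\R$. The $i$-th component of $L^0$ has the lift $\hat K_i=S^1\times\{0\}\times\{i\}$.

For $S\subset[n]$ with $|S|\geq2$, put $m=\max S$. We use two kinds of insertion with support $S$. Each has a site $D\subset P$ with a lift $\hat D\subset\hat P$.
\begin{itemize}
\item {\it Plain:} $r=|S|$, and the strands of $\hat D$ lie on the $\hat K_i$, $i\in S$, in increasing order.
\item {\it Doubled:} $r=|S|+1$, the first strand of $\hat D$ lies on $b\hat K_m$, and the others lie on the $\hat K_i$, $i\in S$, in increasing order.
\end{itemize}
In both cases the last strand lies on $\hat K_m$.

Make finitely many such insertions in $L^0$. Then choose $R\subset[n]$, with $R=\emptyset$ if $M=T^3$. For each $i\in R$ in turn, homotope the $i$-th component to a hyperbolic knot, using Theorem~\ref{myers.thm} and Lemma~\ref{extension.lem}. This changes neither the link-homotopy class of the link nor the isotopy class of any sublink that omits that component. Call the result $L=K_1\sqcup\dots\sqcup K_n$.

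\begin{prop}\label{torus.prop} The link $L$ has the following properties.
\begin{enumerate}
\item If $S$ contains the support of no plain insertion, then $k\Z^S\subset\Glh(L_S)$. If $S$ contains no support at all and misses $R$, then $k\Z^S\subset\Giso(L_S)$.
\item If $S$ is the support of a plain insertion and contains the support of no other plain insertion, then every vector in $\Glh(L_S)$ has all its coordinates equal.
\item If $S$ is the support of a doubled insertion, contains no other support, and misses $R$, then every vector in $\Giso(L_S)$ has all its coordinates equal.
\item If $i\in R$, then $\Giso(K_i)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (4) follows from Lemma~\ref{hyperbolic.lem} and the choice of $a$. In Part (1), the link $L_S$ is link-homotopic, respectively isotopic, to $L^0_S$ by (B1) and (B2). Each component of $L^0_S$ can be translated once around $b$ in its own level. This is a framed self-isotopy that sweeps out $T$, which proves (1).

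We prove (2) and (3) together. By (B1) and (B2), we may assume that $L_S$ is obtained from $L_S^0$ by the single insertion with support $S$. Let $h$ be a self-link-homotopy of $L_S$ in the plain case, and a self-isotopy in the doubled case. Suppose that the coordinates of $x=\epsilon(h)$ are not all equal.

{\bf Step 1: lifting $h$.} We keep the name $\hat K_i$ for the corresponding lift of the modified component. For $c\in C(a)$, define the {\it height} of the circle $c\hat K_i$ to be $\epsilon(a\wedge c)$. This is well defined, because the circle determines $c$ modulo $\langle a\rangle$. If $c_i\in C(a)$ is the trace of the $i$-th component under $h$, then $h$ lifts to a homotopy from $c\hat K_i$ to $cc_i\hat K_i$. This raises the height by $\epsilon(a\wedge c_i)=x_i$.

Let $\ell=\ell_1\sqcup\dots\sqcup\ell_r$ be the link in $\hat M$ formed by the circles that carry the strands of $\hat D$, in order. Then $h$ lifts to a link-homotopy from $\ell$ to a link $\ell'$. In the doubled case, the two lifts of $K_m$ stay disjoint because $h$ is an isotopy.

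{\bf Step 2: removing insertions.} The links $\ell$ and $\ell'$ differ from lifts of $L^0$ only in balls of the form $c\hat D$ with $c\in C(a)$. Call such a ball {\it full} for one of these links if all its strands lie on that link. By (B1), the insertions in balls that are not full can be undone by an isotopy.

Put $v=\epsilon(a\wedge c)$. The strands of $c\hat D$ lie on circles of height $v$, except that in the doubled case the first strand has height $v+k$. In $\ell$ all heights are $0$, except that in the doubled case $\ell_1$ has height $k$. It follows that $\hat D$ is the only full ball for $\ell$.

Now suppose that $c\hat D$ is full for $\ell'$. In the plain case this gives $v=x_i$ for all $i\in S$. In the doubled case it gives $\{v,v+k\}=\{x_m,x_m+k\}$ and $v=x_i$ for $i\neq m$, so again $v=x_i$ for all $i\in S$. Both are excluded by our assumption on $x$.

We may therefore assume that $\ell'$ consists of lifts of components of $L^0$, and that $\ell$ consists of such lifts modified in $\hat D$ alone.

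{\bf Step 3: the obstruction.} Let $J=\ell_1\sqcup\dots\sqcup\ell_{r-1}$. Its components bound disjoint half-infinite annuli in $\hat P$. These are $S^1\times(-\infty,0]\times\{i\}$ for $i\in S\setminus\{m\}$, together with $S^1\times[1,\infty)\times\{m\}$ in the doubled case. They define an admissible homomorphism $\rho$. They miss the unmodified circle $S^1\times\{0\}\times\{m\}$, so \eqref{commutator.eq} gives
$$\rho(\ell_r)=1\pm E_{1r}\neq1.$$

Make the link-homotopy generic. By Lemma~\ref{transport.lem}, $\rho$ extends to the complement $X$ of the trace of $J$ in $\hat M\times[0,1]$. The loop $\ell_r\times\{0\}$ is freely homotopic in $X$ to $\ell'_r\times\{1\}$.

The circle $\ell_r'$ lies at level $m$ in $c_m\hat P$. Push it to level $m+\frac12$. This level is a properly embedded open annulus in $\hat M$, and it misses $\ell'_1,\dots,\ell'_{r-1}$. Slide the circle along the annulus until it leaves the compact subset of $\hat M$ swept out by $J$. It can then be moved in $X$ from time $1$ to time $0$. There it misses the annuli that define $\rho$, since those lie over integer levels of $P$. Hence $\rho(\ell_r)=1$, a contradiction.
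\end{proof}
\end{ex}

\begin{ex}\label{sphere.ex}{\bf Links near a knot dual to the Euler class}

Assume (S), and put $k=\epsilon(\Sigma)>0$. By Theorem~\ref{myers.thm} there is a hyperbolic knot $\gamma$ that is Poincar\'e dual to $e$. Let $U$ be a tubular neighborhood of $\gamma$, and identify $\operatorname{int}U$ with the complement of an unknot $\alpha\subset S^3$. A small meridian $\gamma'$ of $\alpha$, suitably oriented, is then homologous to $\gamma$ in $M$. Let $L^0$ be an $n$-component unlink that bounds disjoint disks in a ball $B\subset\operatorname{int}U$, with $B$ disjoint from $\gamma'$.

Let $\tilde U\cong\R^3$ be the universal cover of $\operatorname{int}U$, and let $t$ generate its deck group. Let $\tilde K_i$ be the lifts of the components of $L^0$ that lie in one chosen lift of $B$.

For nonempty $S\subset[n]$, put $m=\max S$ and $r=|S|+1$. We again use two kinds of insertion with support $S$.
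\begin{itemize}
\item {\it Doubled:} the site lies in $\operatorname{int}U$ and has a lift $\tilde D$. The first strand of $\tilde D$ lies on $t\tilde K_m$, and the others lie on the $\tilde K_i$, $i\in S$, in increasing order.
\item {\it Axial:} the site is a site for $L^0\sqcup\alpha$ in $S^3$. Its first $r-2$ strands lie on the components indexed by $S\setminus\{m\}$, the next lies on $\alpha$, and the last lies on the $m$-th component.
\end{itemize}
An axial insertion does not move $\alpha$, so it produces a link in $U$.

Let $L=K_1\sqcup\dots\sqcup K_n$ be obtained from $L^0$ by finitely many doubled insertions and at most one axial insertion. If there is an axial insertion, denote its support by $S_0$.

\begin{prop}\label{sphere.prop} The link $L$ has the following properties.
\begin{enumerate}
\item If $S$ contains no support, then $k\Z^S\subset\Giso(L_S)$.
\item If $S$ is the support of an insertion and contains no other support, then $\Giso(L_S)=0$.
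\item If there is no axial insertion, or if $j\in S_0$, then $k\delta_j\in\Glh(L)$.
\item If there is an axial insertion and $j\notin S_0$, then $x_j=0$ for every $x\in\Glh(L)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By (B1), $L_S$ is an unlink in a ball, which we may move off $\Sigma$. Carry one component, as a small circle, to a pole of $\Sigma$. Slide it through the parallels to the other pole, and carry it back. This self-isotopy sweeps out $\pm\Sigma$, and it is framed by Lemma~\ref{intersection.lem}.

(2) By (B1) we may assume that this is the only insertion.

Suppose first that it is doubled. The components of $L_S$ are null-homotopic in $U$ by (B2). Let $\ell\subset\tilde U$ consist of the modified circles $t\tilde K_m$ and $\tilde K_i$, $i\in S$. The ball $t^p\tilde D$ has strands on both $t^{p+1}\tilde K_m$ and $t^p\tilde K_m$, so all its strands lie on $\ell$ only if $p=0$. By (B1) and Lemma~\ref{nonsplit.lem}, $\ell$ is not split.

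A sphere in $\operatorname{int}U\setminus L_S$ bounds a ball in $U$. If this ball contained a component of $L_S$, one of its lifts would contain a component of $\ell$, and hence all of $\ell$. That is impossible, because the lift projects injectively and $\ell$ contains two lifts of $K_m$. So $U\setminus L_S$ is irreducible, and Lemma~\ref{satellite.lem} applies.

Now suppose that the insertion is axial. If $|S|\geq2$, then $\omega_r$ is a commutator, so the components of $L_S$ are null-homologous in $U$. By Lemma~\ref{nonsplit.lem}, the link $L_S\sqcup\alpha\subset S^3$ is not split. Hence $U\setminus L_S$ is irreducible, and Lemma~\ref{satellite.lem} applies again. If $S=\{m\}$, then $K_m$ is homologous to $\pm\gamma$. By Lemma~\ref{intersection.lem}, a framed self-isotopy satisfies $e(\tau_m)=\pm\tau_m\cdot K_m=0$.

(3) By (B1) and (B2), $L\setminus K_j$ is link-homotopic into $B$. Apply Lemma~\ref{extension.lem}.

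(4) Pass to the sublink indexed by $S_0\cup\{j\}$, and undo the doubled insertions by (B1) and (B2). Put $m=\max S_0$ and $r=|S_0|+1$. Let $J$ consist of the components indexed by $S_0\setminus\{m\}$, in the order of their strands, followed by $J_{r-1}=K_j$. These components are unmodified, and the unmodified $m$-th component is null-homotopic in $M\setminus J$. So $K_m$ is freely homotopic in $M\setminus J$ to $\omega_r^{\pm1}$, evaluated on meridians of $J_1,\dots,J_{r-2}$ and on a conjugate of $(\gamma')^{\pm1}$. By \eqref{commutator.eq}, every admissible homomorphism $\rho$ for $J$ satisfies
\begin{equation}\label{axial.eq}
\rho(K_m)=1\pm u_{r-1}(\rho(\gamma'))E_{1r}.
\end{equation}

Let $\rho_0$ be defined by the spanning disks of $J$ in $B$. Then $\rho_0(\gamma')=1$, so $\rho_0(K_m)=1$. Given a generic self-link-homotopy of the sublink, extend $\rho_0$ to a homomorphism $\rho$ on the complement $X$ of the trace of $J$, using Lemma~\ref{transport.lem}. Let $\rho_1$ be its restriction at time $1$. The loops $K_m\times\{0\}$ and $K_m\times\{1\}$ are freely homotopic in $X$, so $\rho_1(K_m)=1$. Applying \eqref{axial.eq} to $\rho_1$ gives $u_{r-1}(\rho_1(\gamma'))=0$.

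The homomorphism $u_{r-1}\circ\rho$ takes one fixed value $\pm1$ on the oriented meridians of the trace of $K_j$. It vanishes on the meridians of the other traces. After a small perturbation, the cylinder $\gamma'\times[0,1]$ is transverse to the traces, and it meets the trace of $K_j$ algebraically $\pm\tau_j\cdot\gamma$ times. Therefore
$$0=u_{r-1}(\rho_1(\gamma'))-u_{r-1}(\rho_0(\gamma'))=\pm\tau_j\cdot\gamma=\pm e(\tau_j),$$
and so $x_j=0$.
\end{proof}
\end{ex}

\subsection*{Proofs of the Theorems}

In both examples $k\Z^n\subset\Gh(L)$. Make $L$ transverse to $V$, choose $x\in k\Z^n$, and consider the family $\{L^{px}\}_{p\in\Z}$. By Proposition~\ref{classification.prop}, its members have the same generalized classical invariants. For $p\neq q$, the sublinks of $L^{px}$ and $L^{qx}$ indexed by $S$ are isotopic, or link-homotopic, exactly when $(p-q)x_S$ lies in $\Giso(L_S)$, or $\Glh(L_S)$.

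A {\it minimal non-face} of a complex is a minimal subset of $[n]$ that does not belong to it. A set belongs to the complex if and only if it contains no minimal non-face.

\begin{proof}[Proof of Theorem~\ref{pairs.thm}]
We are in case (T). In Example~\ref{torus.ex}, make a plain insertion for each minimal non-face of $\HH$. Make a doubled insertion for each minimal non-face of $\I$ that belongs to $\HH$ and has at least two elements. Let $R=\{i:\{i\}\notin\I\}$, and take
$$x=(k,2k,\dots,nk).$$
The coordinates of any nonzero multiple of $x$ are nonzero and pairwise distinct.

If $S\in\HH$, respectively $S\in\I$, then Proposition~\ref{torus.prop}(1) shows that the sublinks indexed by $S$ are link-homotopic, respectively isotopic. If $S\notin\HH$, then $S$ contains a minimal non-face of $\HH$, and Part (2) of the proposition obstructs a link-homotopy.

Finally, let $S\notin\I$, and let $S'\subset S$ be a minimal non-face of $\I$. If $S'\notin\HH$, the previous case obstructs an isotopy. If $S'$ is a singleton, Part (4) does. Otherwise $S'$ is the support of a doubled insertion. By minimality it contains no other support and misses $R$, so Part (3) applies.
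\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.thm}]
(1) If $e$ vanishes on all tori, then $\Gh(L)=0$ for every $L$. In $T^3$, the class swept out by a self-homotopy of a knot $K$ is determined by the trace $c\in\Z^3$ of the basepoint. Translation along $c$ is a framed self-isotopy with the same trace, so $\Giso(K)=\Gh(K)$. Both statements now follow from Proposition~\ref{classification.prop}.

(2) In case (T), apply Theorem~\ref{pairs.thm} twice. Take $\HH$ first to be the complex of all subsets, and then to be the union of $\I$ with the set of singletons.

In case (S) we use Example~\ref{sphere.ex}. Make a doubled insertion for each minimal non-face of $\I$, and take $x=(k,\dots,k)$. By Parts (1) and (2) of Proposition~\ref{sphere.prop}, any two distinct members of the family realize $\I$. By Part (3) they are link-homotopic.

It remains to construct a family with no two members link-homotopic. If $\I$ has a minimal non-face $S_0\neq[n]$, repeat the construction with an axial insertion for $S_0$ in place of the doubled one. Parts (1) and (2) apply as before, and Part (4) obstructs link-homotopy.

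Otherwise $\I$ consists of all proper subsets of $[n]$. In this case make only an axial insertion, with $S_0=[n-1]$, and take $x=k\delta_n$. By Part (4), no two members are link-homotopic, so no two are isotopic. A proper subset $S$ either omits $n$, in which case $x_S=0$, or does not contain $S_0$, in which case Part (1) applies. So all proper sublinks are isotopic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{single.thm}]
In each case we specify $L$ and list vectors $x$ for which the pair $L,L^x$ has the required type.

{\bf Case (T).} Take $n=3$ in Example~\ref{torus.ex}. Make a plain insertion with support $\{1,2\}$ whose site lies below level $3$, and a doubled insertion with support $\{2,3\}$. Let $R=\{1\}$. After a link-homotopy, $K_1\sqcup K_2$ and $K_3$ lie in disjoint product layers of $P$, and can be translated around $b$ separately. So $(k,k,0)$ and $(0,0,k)$ lie in $\Glh(L)$.

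By Proposition~\ref{torus.prop}, we have $\Giso(K_1)=0$, while $k$ lies in $\Giso(K_2)$ and $\Giso(K_3)$. Moreover $x_1=x_2$ on $\Glh(L_{\{1,2\}})$, and $x_2=x_3$ on $\Giso(L)$. Hence the vectors
$$(0,k,0),\qquad(k,k,0),\qquad(0,0,k),\qquad(k,0,0)$$
give types (A), (B), (C), (D) respectively. The first, second and fourth keep their types when we pass to the sublink $L_{\{1,2\}}$.

{\bf Case (S).} Take $n=3$ in Example~\ref{sphere.ex}. Make an axial insertion with support $\{1,2\}$, and doubled insertions with supports $\{1\}$ and $\{2,3\}$. By Proposition~\ref{sphere.prop}, the groups $\Giso(K_1)$ and $\Giso(L_{\{2,3\}})$ vanish, while $k$ lies in $\Giso(K_2)$ and $\Giso(K_3)$. Moreover $\Glh(L)$ contains $k\delta_1$ and $k\delta_2$, and $x_3=0$ on it. Hence
$$(0,0,k),\qquad(k,0,0),\qquad(0,k,0),\qquad(k,0,k)$$
give types (A), (B), (C), (D) respectively. For $n=2$, make only an axial insertion with support $\{1\}$. The same proposition shows that $(0,k)$, $(k,0)$ and $(k,k)$ give types (A), (B) and (D).
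\end{proof}

We now show that Theorems~\ref{pairs.thm} and \ref{single.thm} cannot be strengthened in the obvious ways.

\begin{prop}\label{s1s2.prop}
Let $M=S^1\times S^2$, with $e\neq0$, and consider $V$-transverse links with the same generalized classical invariants.
\begin{enumerate}
\item If two such three-component links are component-wise isotopic, then their sublinks indexed by some two-element set are link-homotopic.
\item No framed isotopy class of two-component links contains both a pair of type (A) and a pair of type (C).
\end{enumerate}
\end{prop}

\begin{proof}
Write a given pair as $L,L^x$, and let $d_i$ be the class of $K_i$ in $\pi=\Z$. Here $\epsilon$ is injective on $H_2(M)=\Z$. So by Lemma~\ref{intersection.lem}, a component-wise isotopy forces $x_id_i=0$ for all $i$, and a link-homotopy forces $x_id_j+x_jd_i=0$ for $i\neq j$. On the other hand, if $d_i=d_j=0$, then both knots are null-homotopic, and Lemma~\ref{extension.lem} gives $\Glh(L_{\{i,j\}})=\Gh(L_{\{i,j\}})$.

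(1) If two of the $x_i$ vanish, the corresponding sublinks are isotopic. Otherwise two of them, say $x_i$ and $x_j$, are nonzero. Then $d_i=d_j=0$, and the sublinks indexed by $\{i,j\}$ are link-homotopic.

(2) A pair of type (A) requires $(d_1,d_2)\neq(0,0)$, say $d_1\neq0$. A pair of type (C) in the same class would have $x_1d_1=0$ and $x_1d_2+x_2d_1=0$. Then $x=0$, and the links would be isotopic.
\end{proof}

\subsection*{Legendrian Case}

We use the following comparison of the two categories. Its second part rests on the $h$-principle for loose Legendrians \cite[Theorem 7.19]{CE}.

\begin{thm}[{\cite[Theorem 21]{CCC}}]\label{promotion.thm}
Let $V$ co-orient a contact structure $\xi$ on $M$, and let $L,L'$ be Legendrian links.
\begin{enumerate}
\item They are Legendrian homotopic (resp.\ link-homotopic) if and only if they are $V$-transversely homotopic (resp.\ link-homotopic).
\item If both miss the same overtwisted disk, they are Legendrian isotopic if and only if they are $V$-transversely isotopic.
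\end{enumerate}
\end{thm}

\begin{proof}[Proof of Corollary~\ref{leg.cor}]
Let $V$ co-orient $\xi$, so that $e$ is the Euler class of $\xi$. By Lemma~\ref{dichotomy.lem}, it is nonzero on an embedded sphere or torus. By Eliashberg's inequality \cite{El} this cannot happen in a tight structure, so $\xi$ is overtwisted.

Fix an overtwisted disk $\Delta$. Given one of the smooth links constructed above, choose a Legendrian representative in $M\setminus\Delta$, and fix a large integer $N$. For $x\in\{0,\dots,N\}^n$, define $L(x)$ by stabilizing the $i$-th component $x_i$ times positively and $N-x_i$ times negatively, away from $\Delta$. By Proposition~\ref{kinks.prop}(3), $L(x)$ is $V$-transversely isotopic to $L(0)^x$.

All the vectors $x$ used above have nonnegative entries. So for large $N$ the links $L(px)$, $p=0,1,\dots$, give Legendrian representatives of as many members of each family as we wish. Now apply Theorem~\ref{promotion.thm} to these links and to their sublinks. The converse statement follows from Theorems~\ref{main.thm}(1) and \ref{promotion.thm}.
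\end{proof}

Table~\ref{summary.tab} collects the results.

\begin{table}[htbp]
\resizebox{\textwidth}{!}{
\begin{tabular}{|l||c|c|c|}
\hline
$(M,V)$ & Types that occur & Complexes $\I$ with $[n]\notin\I$ & Complexes $\HH\supset\I$ containing the singletons\\
\hline\hline
$e$ zero on all tori & none & none & --\\ \hline
$M=T^3$ and $e\neq0$ & (A), (C) & those containing the singletons & all\\ \hline
$M\neq T^3$, $e$ zero on spheres, & (A), (B), (C), (D) & all & all\\
$e$ nonzero on a torus &&&\\ \hline
$e$ nonzero on a sphere & (A), (B), (C), (D) & all & both $[n]\in\HH$ and $[n]\notin\HH$ occur;\\
&&& not all $\HH$ occur in $S^1\times S^2$\\ \hline
\end{tabular}}
\medskip
\caption{Non-simplicity of links with $n\geq2$ components in closed oriented 3-manifolds.}\label{summary.tab}
\end{table}

\begin{thebibliography}{CEMR25}

\bibitem[AFW15]{AFW} M.~Aschenbrenner, S.~Friedl and H.~Wilton, {\it 3-Manifold Groups}, EMS Series of Lectures in Mathematics, European Mathematical Society, 2015.

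\bibitem[BP01]{BP} R.~Benedetti and C.~Petronio, Combed 3-manifolds with concave boundary, framed links, and pseudo-Legendrian links, {\it J. Knot Theory Ramifications} 10 (2001), 1--35.

\bibitem[CCC25]{CCC} P.~Cahn, R.~Chatterjee and V.~Chernov, Pseudo-Legendrian and Legendrian simplicity of links in 3-manifolds, arXiv:2512.18185.

\bibitem[CC20]{CC} P.~Cahn and V.~Chernov, Loose Legendrian and pseudo-Legendrian knots in 3-manifolds, {\it J. Symplectic Geom.} 18 (2020); arXiv:1405.5725.

\bibitem[CEMR25]{CEMR} R.~Chatterjee, J.~B.~Etnyre, H.~Min and T.~Rodewald, Cable links of uniformly thick knot types, arXiv:2507.03185.

\bibitem[CE12]{CE} K.~Cieliebak and Y.~Eliashberg, {\it From Stein to Weinstein and Back}, Amer. Math. Soc. Colloq. Publ. 59, 2012.

\bibitem[DET21]{DET} J.~Dalton, J.~B.~Etnyre and L.~Traynor, Legendrian torus and cable links, arXiv:2107.12323.

\bibitem[Deb64]{De} H.~Debrunner, \"Uber den Zerfall von Verkettungen, {\it Math. Z.} 85 (1964), 154--168.

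\bibitem[Eli92]{El} Y.~Eliashberg, Contact 3-manifolds twenty years since J.~Martinet's work, {\it Ann. Inst. Fourier} 42 (1992), 165--192.

\bibitem[Gab83]{Ga} D.~Gabai, Foliations and the topology of 3-manifolds, {\it J. Differential Geom.} 18 (1983), 445--503.

\bibitem[Hab00]{Ha} K.~Habiro, Claspers and finite type invariants of links, {\it Geom. Topol.} 4 (2000), 1--83.

\bibitem[JT06]{JT} J.~Jordan and L.~Traynor, Generating family invariants for Legendrian links of unknots, {\it Algebr. Geom. Topol.} 6 (2006), 895--933.

\bibitem[Kan86]{Ka} T.~Kanenobu, Hyperbolic links with Brunnian properties, {\it J. Math. Soc. Japan} 38 (1986), 295--308.

\bibitem[Mil54]{Mi} J.~Milnor, Link groups, {\it Ann. of Math.} 59 (1954), 177--195.

\bibitem[Mye93]{My} R.~Myers, Excellent 1-manifolds in compact 3-manifolds, {\it Topology Appl.} 49 (1993), 115--127.

\bibitem[Sco83]{Sc} P.~Scott, The geometries of 3-manifolds, {\it Bull. London Math. Soc.} 15 (1983), 401--487.

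\bibitem[Sta96]{St} T.~Stanford, Braid commutators and Vassiliev invariants, {\it Pacific J. Math.} 174 (1996), 269--276.

\bibitem[Wal67]{Wa} F.~Waldhausen, Gruppen mit Zentrum und 3-Mannigfaltigkeiten, {\it Topology} 6 (1967), 505--517.

\end{thebibliography}

\end{document}
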